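\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Quadratic Scott--Vogelius Elements on Nested Meshes]
{Uniform Stability of Quadratic Scott--Vogelius Elements on Nested Tetrahedral Meshes of Arbitrary Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
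On every Lipschitz polyhedron in three dimensions we construct a nested sequence of shape-regular tetrahedral meshes on which the Scott--Vogelius pair is uniformly inf-sup stable in every degree $k\geq2$. Degree two is the lowest possible on these meshes. Previously, nested stable tetrahedral families were known on the cube for $k\geq4$, and the known low-order families on general polyhedra are not nested. We also prove that a V-cycle with patch relaxation and the natural inclusions converges uniformly in the mesh size and the Lam\'e parameter, and that stability persists under local refinement with hanging nodes. The proof divides the mesh into octahedra, on which the divergence is inverted explicitly, and bounded clusters that touch each other only at vertices. No computer calculation is used.
\end{abstract}

\maketitle

\section{Introduction}

Stokes discretizations with pointwise divergence-free velocities have velocity errors that do not depend on the pressure \cite{John}. The simplest conforming choice is the Scott--Vogelius pair \cite{SV}, which couples Lagrange velocities of degree $k$ with their divergences. In three dimensions one would like this pair to be stable in low degree, on general domains, and on nested meshes, because geometric multigrid and adaptive methods use the inclusion of coarse spaces in fine ones.

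The known results provide only part of this. For general meshes, stability holds after an Alfeld split if $k\geq3$ \cite{Zhang2005,GN} and after a Worsey--Farin split if $k\geq1$ \cite{ZhangPS,FGNZ}. These splits are not nested when the underlying mesh is refined, and the robust multigrid methods of \cite{FMSW} for split meshes use a corrected prolongation. The Freudenthal meshes of the cube are nested. On them Zhang \cite{Zhang2011} proved stability for $k\geq6$. The cases $k=4,5$, conjectured by Farrell, Mitchell, and Scott \cite{FMS}, were recently proved by Liang and Liu \cite{LL} and by Ding, Ming, Yu, and Zhu \cite{DMYZ}. The computations in \cite{FMS} show the inf-sup constant degenerating for $k=3$. We obtain all three properties at once, in degree two.

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz polyhedron. Call a conforming tetrahedral mesh \emph{paired} if some of its edges are marked so that each tetrahedron has exactly two marked edges and these are opposite. The marked edges are the \emph{axes} and the others are the \emph{legs}. Every $\Omega$ has a paired mesh. Indeed, take any mesh and cut each element into the twelve tetrahedra spanned by its barycenter, a face barycenter, and an edge of that face, as in \cite{WF}. Mark the original edges and the segments joining two barycenters. The Freudenthal mesh is already paired if its face diagonals are marked.

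Fix a paired mesh $\M_0$ of $\Omega$. Let $\M_{\ell+1}$ be the red refinement \cite{Bey} of $\M_\ell$ in which each inner octahedron is divided along the diagonal joining the midpoints of the two axes. The new axes are this diagonal, the halves of the old axes, and the midline of each face that is parallel to the axis of that face. A paired tetrahedron has a \emph{sixteen-fold split}: bisect the two axes, then the four legs, and then the four segments joining the midpoint of an axis to an endpoint of the other axis. Let $\T_\ell$ be the sixteen-fold split of $\M_{\ell+2}$; the shift of the index is only for convenience. We define
\begin{equation}
 V_\ell=\{v\in H^1_0(\Omega;\R^3):v|_T\in P_k(T)^3\text{ for all }T\in\T_\ell\},\qquad Q_\ell=\diver V_\ell,
\end{equation}
and write $\norm\cdot$ for the $L^2$ norm and $|v|_1=\norm{\nabla v}$.

\begin{theorem}[Main theorem]\label{thm:main}
The meshes $\T_\ell$ are conforming, shape regular, and nested. For every $k\geq2$ there are a constant $C$, depending only on $k$ and $\M_0$, and linear operators $R_\ell:Q_\ell\to V_\ell$ such that
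\begin{equation}\label{eq:main}
 \diver R_\ell q=q,\qquad |R_\ell q|_1\leq C\norm q .
\end{equation}
In particular,
\begin{equation}
 \beta_\ell:=\inf_{0\ne q\in Q_\ell}\ \sup_{0\ne v\in V_\ell}\frac{(\diver v,q)}{|v|_1\norm q}\geq C^{-1}\qquad(\ell\geq0).
\end{equation}
For $k=1$ one has $\beta_\ell\leq C2^{-\ell}$.
\end{theorem}

No geometric condition is imposed on $\M_0$. Two further theorems exploit the nesting. Theorem~\ref{thm:mg} gives a V-cycle for nearly incompressible elasticity whose rate is independent of the mesh size and of the Lam\'e parameter. It rests on a stable local decomposition of the divergence-free fields. This is the property sought in the second conjecture of \cite{FMS}, obtained here on $\T_\ell$ with larger patches and for all $k\geq2$. Theorem~\ref{thm:local} extends \eqref{eq:main} to locally refined meshes with hanging nodes.

Away from the faces of $\M_\ell$, the mesh $\T_\ell$ consists of octahedra, each divided into eight tetrahedra. They play the role of the crossed quadrilaterals of Arnold and Qin \cite{AQ,Qin}; the same cell appears in spline theory \cite{LLS}. Along the faces of $\M_\ell$ the octahedra are bent or truncated, and the constraints on the pressure depend on the geometry. The main observation is that these irregular cells form clusters of bounded size that meet only at vertices, so their constraints never have to be identified. We solve on each cluster separately, match the vertex values by explicit divergence-free fields, route the means, and finish on the octahedra. The general organization by local lifts and mean routing is that of \cite{Stenberg,Zhang2011,LL}.

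\section{Mesh Geometry and Cluster Classification}\label{sec:geometry}

\subsection{The Reference Lattice}

Let $\K$ be the partition of $\R^3$ by the planes $x_i=m$ and $x_i\pm x_j=m$, where $m\in\Z$ and $i\neq j$. It divides each unit lattice cube into 24 tetrahedra, each spanned by the center of the cube, the center of a face, and an edge of that face. For $n\geq1$ the Sommerville tetrahedron \cite{Sommerville}
\begin{equation}
 S_n=\{|x_2|\leq x_3,\ |x_1|+x_3\leq n\}=\operatorname{conv}\{(\pm n,0,0),(0,\pm n,n)\}
\end{equation}
is a union of elements of $\K$. Its axes are the edges in the planes $x_3=0$ and $x_3=n$, and we call its faces \emph{walls}. The isometries
\begin{equation}\label{eq:sym}
 (-x_1,x_2,x_3),\qquad(x_1,-x_2,x_3),\qquad(x_2,x_1,n-x_3)
\end{equation}
preserve $\K$ and generate all eight permutations of the vertices of $S_n$ that take axes to axes.

Given a paired mesh $\M$, map each of its tetrahedra affinely onto $S_n$, axes to axes, and pull back $\K$. By \eqref{eq:sym}, the resulting mesh $\T(\M,n)$ does not depend on the maps. The maps of two neighbors can be chosen to agree on their common face, so $\T(\M,n)$ is conforming. Inspection of $S_1$ shows that $\T(\M,1)$ is the sixteen-fold split.

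\begin{lemma}[Nested hierarchy]\label{lem:nested}
The mesh $\T(\M_{\ell+1},n)$ equals $\T(\M_\ell,2n)$ and refines $\T(\M_\ell,n)$. In particular, the meshes $\T_\ell=\T(\M_\ell,4)$ are nested. After scaling by $2^\ell$, the meshes $\M_\ell$ contain only finitely many vertex stars up to translation.
\end{lemma}

\begin{proof}
The four corner children of $S_{2n}$ are integer translates of $S_n$. One inner child is the image of $S_n$ under $x\mapsto(x_3,x_2,x_1+n)$, and the others follow by the symmetries of $S_{2n}$. These maps preserve $\K$ and take axes to axes, which gives the equality. Refinement holds because $\frac12\K$ refines $\K$. By induction, if a tetrahedron of $\M_0$ is identified with $S_{2^\ell}$, each of its descendants in $\M_\ell$ is the image of $S_1$ under a signed permutation and a translation. Thus finitely many shapes of tetrahedra occur, and hence finitely many stars.
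\end{proof}

In Sections~\ref{sec:geometry}--\ref{sec:routing}, $\M$ is any set of tetrahedra of some $\M_\ell$, with union $|\M|$. We put $h=2^{-\ell}$ and take $n\in\{4,8\}$ and $k\geq2$. We write $V$ for the space of continuous piecewise $P_k$ vector fields on $\T(\M,n)$ that vanish on $\partial|\M|$. Simplices of $\M$ carry the prefix \emph{macro}. The star of a macro simplex $\tau$ is the union of the macro tetrahedra containing it. Its open star is the union of the relative interiors of the macro simplices containing it. The piecewise linear hat functions of $\M$ and $\T(\M,n)$ are denoted by $\phi_a$ and $\lambda_x$.

A field $v$ is transported by an affine map $F$ as $(DF\,v)\circ F^{-1}$, which preserves its divergence. All local operators below act within vertex stars of $\M$ and are chosen once for each shape in Lemma~\ref{lem:nested}. Their bounds therefore follow by scaling, with constants $C$ depending only on $k$ and $\M_0$.

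\subsection{Octahedra, Diamonds, and Clusters}

For a unit lattice square $s$, let $O(s)$ be the convex hull of $s$ and the centers of the two adjacent cubes. These octahedra tile $\R^3$. Each consists of eight elements of $\K$, which are the eight octants in suitable affine coordinates.

\begin{lemma}[Cell classification]\label{lem:cells}
Suppose that $O(s)$ meets the interior of $S_n$. Either the center of $s$ is interior to $S_n$ and $O(s)\subset S_n$, or the center lies on exactly one wall and $O(s)\cap S_n$ is a pyramid, one half of $O(s)$. The base of this pyramid lies in that wall and contains both cube centers of $O(s)$.
\end{lemma}

\begin{proof}
On $O(s)$, the function $x_i\pm x_j$ stays between two consecutive integers unless $s$ is parallel to the $(x_i,x_j)$-plane. In that case its range is $[m-1,m+1]$, where $m$ is its value at the center of $s$ and at both cube centers. Hence the walls $x_2=\pm x_3$ can cut $O(s)$ only if $s\perp e_1$, and the walls $x_3\pm x_1=n$ only if $s\perp e_2$. A cutting wall contains the center of $s$. The two coordinates of this center in the plane of $s$ are not integers, so the two walls of a pair cannot both contain it.
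\end{proof}

We call the cells of the first kind \emph{inner octahedra}, and the union of all pyramids in $|\M|$ the \emph{skin}. A \emph{diamond} is the union of the one or two pyramids that stand on the same base, on the two sides of a macro face.

By symmetry it suffices to describe the wall $x_2=x_3$. Its pyramids $P_{ij}$ are cut from the octahedra of the squares $\{i\}\times[j,j+1]^2$, where $j\geq0$ and $|i|+j\leq n-1$. Their five \emph{outer vertices} are
\begin{equation}\label{eq:pyramid}
 (i,j,j),\quad(i,j+1,j+1),\quad(i\pm\tfrac12,j+\tfrac12,j+\tfrac12),\quad\text{and the apex }(i,j,j+1).
\end{equation}
Call $P_{ij}$ \emph{marginal} if $|i|+j=n-1$. In that case we may assume $i\geq0$. Put $a=(n,0,0)$ and $b=(0,n,n)$, and give $P_{ij}$ the \emph{label} $\alpha$. This is the multi-index on the macro vertices with $\alpha_a=i$, $\alpha_b=j$, and all other entries zero. Both pyramids of a diamond receive the same label.

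\begin{definition}[Clusters]
The diamonds are grouped into clusters $Y$, each attached to a macro simplex $\tau_Y$.
\begin{enumerate}
\item The marginal diamonds with label $\alpha$ form a cluster $Y_\alpha$. If $\alpha$ has one nonzero entry, $Y_\alpha$ is a \emph{corner cluster}, attached to that macro vertex. Otherwise it is a \emph{leg cluster}, attached to the leg $[a,b]$. Its \emph{poles} are the two points of the leg at which $(n\phi_a,n\phi_b)$ equals $(i+1,j)$ or $(i,j+1)$.
\item A nonmarginal pyramid $P_{i0}$ has the vertex $(i,0,0)$ on an axis, called its \emph{hub}. The diamonds with a common hub form a \emph{ring}, attached to that axis.
\item Each remaining diamond is a \emph{single} cluster, attached to the macro face containing its base.
\end{enumerate}
\end{definition}

\begin{lemma}[Vertex contacts]\label{lem:contacts}
\leavevmode
\begin{enumerate}
\item[(a)] Every cluster $Y$ lies in the open star of $\tau_Y$. A nonmarginal pyramid meets the macro faces only in its base.
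\item[(b)] Distinct corner clusters are disjoint. A leg cluster meets another cluster $Y_\beta$ at most in a pole, and then its leg contains $\tau_{Y_\beta}$. A pole lies in at most two of the clusters $Y_\alpha$.
\item[(c)] A ring or single cluster meets other clusters only in outer vertices, and never in a hub. An edge common to two diamonds of a ring joins the hub to an apex.
\end{enumerate}
\end{lemma}

\begin{proof}
In $S_n$ we have $n\phi_a=(n+x_1-x_3)/2$ and $n\phi_b=(x_2+x_3)/2$. By \eqref{eq:pyramid}, a marginal pyramid with label $\alpha$ satisfies
\begin{equation}\label{eq:label}
 n\phi_c\geq\alpha_c\quad\text{for every macro vertex }c .
\end{equation}
This proves (a) for $Y_\alpha$. On this pyramid $n\phi_b$ is an integer only at $(i,j,j)$, where $n\phi_a=i+\frac12$, and at $(i,j+1,j+1)$, which lies on $[a,b]$.

Now let $x\in Y_\alpha\cap Y_\beta$ with $\alpha\ne\beta$. The entries of each label sum to $n-1$, and $\sum_cn\phi_c=n$. Hence \eqref{eq:label} forces $n\phi_c(x)=\max(\alpha_c,\beta_c)$ for all $c$. This is impossible for two corner clusters, since $2n-2>n$. If $Y_\alpha$ is a leg cluster, then $x$ lies on its leg and is a pole. Only two labels satisfy \eqref{eq:label} at a pole, and both are supported on $\{a,b\}$. This proves (b).

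A nonmarginal $P_{ij}$ satisfies $|x_1|+x_3\leq n-1$, and $x_2+x_3>0$ except at a hub. It therefore meets $\partial S_n$ only in its base, which lies in the open wall apart from the hub. This completes (a).

Suppose that the diamond of such a pyramid shares an edge with another diamond. The midpoint of this edge lies in the interior of a macro tetrahedron or in the open macro face carrying the base. Hence one macro tetrahedron contains a pyramid of each diamond with this edge. An edge of $O(s)$ is a side of $s$ or joins a cube center to a corner of $s$, so two octahedra with a common edge have squares with a common side. We compare $s=\{i\}\times[j,j+1]^2$ with the squares of the other pyramids.

No other square for the wall $x_2=x_3$ shares a side with $s$. For the walls $x_3\pm x_1=n$ the squares are
\[
 (\pm[j',j'+1])\times\{i'\}\times[n-j'-1,n-j'],\qquad j'\geq0 .
\]
A common side would be parallel to $e_3$ and would force $n-1-j=j'\leq|i|$, which is excluded. For the wall $x_2=-x_3$ there is a common side only if $j=0$ and the other pyramid is the mirror image of $P_{i0}$. These two pyramids belong to the same ring and meet in the segment from the hub to their common apex.

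Thus a ring or single cluster shares no edge with another cluster. Clusters are subcomplexes, so the intersections consist of vertices. The center of a base is interior to its octahedron and belongs to one diamond only. Finally, the pyramids on the walls $x_3\pm x_1=n$ satisfy $|x_1|+x_3\geq n-1$, whereas $|x_1|+x_3\leq n-2$ at a hub. So a hub lies only in the pyramids of its own ring.
\end{proof}

\section{Octahedral Closure and Cluster Gluing}\label{sec:local}

This section provides the two local solvers. The first inverts the divergence on an octahedron, and the second assembles fields given separately on the clusters.

\begin{lemma}[Octahedral closure]\label{lem:oct}
Let $O=\{|x_1|+|x_2|+|x_3|\leq1\}$ be divided into its eight octants, and let $k\geq1$. If $u$ is a continuous piecewise $P_k$ field on $O$ with $\int_O\diver u=0$, there is a continuous piecewise $P_k$ field $w$ with $\diver w=\diver u$ and $w|_{\partial O}=0$.
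\end{lemma}

\begin{proof}
Decompose $u$ under the three coordinate reflections, acting on vector fields. It suffices to treat one component. There is then a set $I\subset\{1,2,3\}$ such that $u_j$ is odd in $x_i$ when $i$ lies in the symmetric difference $I\triangle\{j\}$, and even otherwise. Continuous fields with these parities correspond exactly to polynomial fields on the positive octant $T$ whose $j$-th component is divisible by $m_j=\prod_{i\in I\triangle\{j\}}x_i$. Put $\rho=1-x_1-x_2-x_3$. We must find such a field $w$ that is also divisible by $\rho$.

Suppose $I\neq\emptyset$. For $j\in I$, the monomial $m_j$ does not contain $x_j$, so it divides $\partial_ju_j$. For $j\notin I$, the derivative $\partial_ju_j$ is divisible by $\prod_{i\in I}x_i$, and hence by $m_i$ for any $i\in I$. Therefore
\[
 \diver u=\sum_{j\in I}m_ja_j,\qquad\deg(m_ja_j)\leq k-1 .
\]
The map $g\mapsto\partial_j(\rho g)$ is injective on each space $P_r$, and thus bijective. Choose $g_j$ with $\partial_j(\rho g_j)=a_j$. Set $w_j=m_j\rho g_j$ for $j\in I$ and $w_j=0$ otherwise.

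Suppose $I=\emptyset$, so that $m_j=x_j$ and $\int_T\diver u=0$. The operator $L\varphi=\sum_j\partial_j(\rho x_j\partial_j\varphi)$ maps $P_{k-1}$ into itself and satisfies
\[
 \int_T\psi\,L\varphi=-\int_T\rho\sum_jx_j\,\partial_j\psi\,\partial_j\varphi .
\]
It is symmetric and its kernel consists of the constants, so its range consists of the polynomials with mean zero. Solve $L\varphi=\diver u$ and set $w_j=\rho x_j\partial_j\varphi$.
\end{proof}

\begin{lemma}[Contact fields]\label{lem:contactfields}
Let $Y$ be a ring or single cluster, $x$ an outer vertex of $Y$ that is not a hub, and $c\in\R^3$. There is a continuous, piecewise quadratic, divergence-free field on $Y$ that equals $c$ at $x$ and vanishes on every simplex not containing $x$.
\end{lemma}

\begin{proof}
Write the points of a pyramid as $f+\xi d_1+\eta d_2+\zeta(p-f)$, where $p$ is the apex and $f\pm d_1$, $f\pm d_2$ are the base vertices. Its four tetrahedra are given by the signs of $\xi$ and $\eta$.

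If $x$ is a base vertex, choose the notation so that $x=f+d_1$. On each pyramid of the diamond containing $x$ use
\begin{equation}\label{eq:basefield}
 \xi_+^2\,c-2(c\cdot\nabla\xi)\,\xi_+\zeta\,(p-f),\qquad\xi_+=\max(\xi,0).
\end{equation}
Its divergence is zero because $\nabla\xi\cdot(p-f)=0$ and $\nabla\zeta\cdot(p-f)=1$. On the base it equals $\xi_+^2c$ from both sides. In a ring it vanishes on the segments from the hub to the apexes, where $\xi\leq0$.

If $x=p$ is an apex, choose the notation so that the hub, if there is one, is $f-d_1$. On each pyramid of $Y$ with apex $x$ use
\begin{equation}\label{eq:apexfield}
 \zeta^2c-2(c\cdot\nabla\zeta)\,\zeta\eta\,d_2 .
\end{equation}
This field is divergence-free and vanishes on the base. On the segment from the hub to $p$ it equals $\lambda_p^2c$. In both cases the extension by zero to $Y$ is continuous by Lemma~\ref{lem:contacts}(c).
\end{proof}

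Let $V(Y)$ be the space of continuous piecewise $P_k$ fields on $Y$ that vanish on $Y\cap\partial|\M|$.

\begin{lemma}[Cluster gluing]\label{lem:glue}
There is a linear map $G$ from families $u=(u_Y)$, $u_Y\in V(Y)$, to $V$, with $\norm{Gu}^2\leq C\sum_Y\norm{u_Y}^2$ and the following properties.
\begin{enumerate}
\item[(a)] $\diver Gu=\diver u_Y$ on each $Y$, and $Gu$ vanishes at the Lagrange nodes off the skin.
\item[(b)] If all $u_Y$ are restrictions of one field $v\in V$, then $Gu=v$ on the skin.
\item[(c)] If only one $u_Y$ is nonzero, then $Gu$ is supported in the star of $\tau_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each pole common to two clusters $Y_\alpha$, designate one of them, taking the corner cluster if there is one. An affine divergence-free field can take arbitrary values at two points. Add such a field to each leg cluster so that it takes the designated values at its poles. If the leg lies in $\partial|\M|$, all these values are zero and we add nothing. Otherwise the cluster does not meet $\partial|\M|$. By Lemma~\ref{lem:contacts}(b), the data are now continuous on the union of the $Y_\alpha$.

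At every point common to a ring or single cluster and some other cluster, designate one cluster containing it, taking some $Y_\alpha$ if possible. Add contact fields to the other rings and single clusters there so that they take the designated value. This is possible by Lemma~\ref{lem:contacts}(c). Each contact field changes only one vertex value, and none is needed at a point of $\partial|\M|$. We obtain a continuous field on the skin, and extend it by zero nodal values.

Property (a) is clear. In case (b) all corrections vanish. In case (c) the corrected leg clusters lie in the open star of $\tau_Y$, by Lemma~\ref{lem:contacts}(a) and (b). So do the vertices at which contact fields are used. Hence every node with a nonzero value lies in this open star.
\end{proof}

\section{Local Mean Routing}\label{sec:routing}

We next move mass between octahedra without changing the divergence on the skin. For a macro tetrahedron $S$, let $I_S$ be the union of its inner octahedra and put $\chi_S=|I_S|^{-1}1_{I_S}$. For an edge $E=[x,x']$ of $\T(\M,n)$, let $\beta_E=\lambda_x\lambda_{x'}$. Call a function $q$ \emph{octahedral} if on each inner octahedron it is the divergence of a continuous piecewise $P_k$ field.

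\begin{lemma}[Routing within a macro tetrahedron]\label{lem:route}
For octahedral $q$ there is a field $K_Sq\in V$, linear in $q$ and supported in $S$, such that
\begin{equation}
 \diver K_Sq=1_{I_S}\,q-\Bigl(\int_{I_S}q\Bigr)\chi_S,\qquad|K_Sq|_1\leq C\norm q_{L^2(I_S)} .
\end{equation}
\end{lemma}

\begin{proof}
Identify $S$ with $S_n$. Call two inner octahedra \emph{linked} if there is a field in $V$, supported in $S$, whose divergence vanishes on the pyramids and has integrals $1$ and $-1$ on these two octahedra and $0$ on the others. It suffices to show that any two are linked. Indeed, we can then match all octahedral means, and Lemma~\ref{lem:oct} removes what remains. Links are transitive, and we use two kinds.

(i) Let $s,s'$ be coplanar squares of inner octahedra with a common side $E$, and let $d$ be the vector joining their centers. The midpoint of $E$ is interior to $S$. The other two octahedra containing $E$ have squares perpendicular to $d$, and on them $d\cdot\nabla\beta_E=0$. The field $\beta_Ed$ has opposite nonzero fluxes out of $O(s)$ and $O(s')$, so a multiple of it links them.

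(ii) Let a cube center be interior to $S$. The six octahedra containing it are inner, by Lemma~\ref{lem:cells}. An edge $E$ from this center to a corner of the cube lies in three of them. The three vectors $\int_O\nabla\beta_E$ are nonzero, perpendicular to $E$, and permuted by the rotations through $120^\circ$ about $E$. Hence the fields $\beta_Ec$, $c\in\R^3$, produce every triple of fluxes with sum zero. All six octahedra are therefore linked.

We now identify octahedra with their squares. The inner squares perpendicular to $e_3$ fill a rectangle in each plane $x_3=m$, $1\leq m\leq n-1$, and are linked within it by (i). The interior centers $(\frac12,\frac12,m+\frac12)$, $1\leq m\leq n-2$, link consecutive planes by (ii).

An inner square $\{i\}\times[j,j+1]\times[m,m+1]$ satisfies $|j+\frac12|<m$ and $|i|+m\leq n-1$. The adjacent cube center with smaller $|x_1|$, or either one if $i=0$, is interior unless $i=0$ and $m=n-1$. In that exceptional case, (i) leads along the row to $j=0$ and then down to $m=n-2$. So (ii) links every such square to one perpendicular to $e_3$. The third symmetry in \eqref{eq:sym} gives the same conclusion for squares perpendicular to $e_2$.
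\end{proof}

Orient each interior macro face $F$ by a unit normal $n_F$ pointing from $S_F^+$ to $S_F^-$, and put $\Phi_F(v)=\int_Fv\cdot n_F$.

\begin{lemma}[Quadratic face transfer]\label{lem:face}
There is a field $b_F\in V$, supported in $S_F^+\cup S_F^-$ and vanishing on all other macro faces, such that
\begin{equation}
 \Phi_F(b_F)=1,\qquad\diver b_F=\chi_{S_F^+}-\chi_{S_F^-},\qquad|b_F|_1+h^{-1}\norm{b_F}\leq Ch^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Map both macro tetrahedra onto $S_n$ by maps that agree on $F$ and take it to the wall $x_2=x_3$. Let $E$ be the edge from $(0,1,1)$ to $(1,1,1)$. The four lattice squares containing $E$ have centers $(\frac12,1,1\pm\frac12)$ and $(\frac12,1\pm\frac12,1)$, none of which lies on a wall. Hence $E$ is not an edge of any pyramid, and $\beta_E$ vanishes on the skin. Put $w=\beta_En_F/\int_F\beta_E$ and $b_F=w-K_{S_F^+}\diver w-K_{S_F^-}\diver w$.
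\end{proof}

We abbreviate
\begin{equation}\label{eq:HK}
 Hv=v-\sum_F\Phi_F(v)\,b_F,\qquad Kq=\sum_SK_Sq .
\end{equation}
The field $Hv$ has zero flux through every macro face and the same divergence as $v$ on the skin. Call $q$ \emph{compatible} if it is octahedral and $q|_Y\in\diver V(Y)$ for every cluster $Y$. Every element of $\diver V$ is compatible.

\begin{proposition}[Local right inverse]\label{prop:local}
There is a linear map $R$ from compatible functions to $V$ such that
\begin{equation}
 \diver Rq=q-\sum_S\Bigl(\int_Sq\Bigr)\chi_S,\qquad\Phi_F(Rq)=0\ \text{ for all }F,\qquad|Rq|_1+h^{-1}\norm{Rq}\leq C\norm q .
\end{equation}
\end{proposition}

\begin{proof}
For each cluster let $u_Y\in V(Y)$ be the solution of $\diver u_Y=q|_Y$ with least $L^2$ norm. There are finitely many cluster shapes, so $\norm{u_Y}\leq Ch\norm q_{L^2(Y)}$. Put $v=HGu$. Then $q-\diver v$ is octahedral, vanishes on the skin, and has integral $\int_Sq$ over $I_S$. Set $Rq=v+K(q-\diver v)$. The identities follow from Lemma~\ref{lem:route}, and the bound follows from scaling and the bounded overlap of stars.
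\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq2$]
The assertions about the meshes follow from Lemma~\ref{lem:nested}. Take $\M=\M_\ell$ and $n=4$, so that $V=V_\ell$, and let $q\in Q_\ell$. Since $q$ has mean zero, the Bogovski\u\i\ operator \cite[Theorem~III.3.1]{Galdi} gives $w\in H^1_0(\Omega;\R^3)$, linear in $q$, with $\diver w=q$ and $|w|_1\leq C\norm q$.

Let $Jw$ be the piecewise linear Scott--Zhang interpolant \cite{SZ} of $w$ on $\M_\ell$. It vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{eq:SZ}
 |Jw|_{H^1(S)}+h^{-1}\norm{w-Jw}_{L^2(S)}\leq C|w|_{H^1(\omega_S)},
\end{equation}
where $\omega_S$ is the union of the macro tetrahedra meeting $S$. Following \cite{BR}, we correct its fluxes by setting
\[
 v_0=Jw+\sum_F\Phi_F(w-Jw)\,b_F .
\]
The trace inequality gives $|\Phi_F(w-Jw)|\leq Ch^{3/2}|w|_{H^1(\omega_{S_F^+})}$, so $|v_0|_1\leq C\norm q$. The residual $q-\diver v_0$ belongs to $Q_\ell$ and has mean zero on every macro tetrahedron. By Proposition~\ref{prop:local}, the field $R_\ell q=v_0+R(q-\diver v_0)$ satisfies \eqref{eq:main}. Testing with $v=R_\ell q$ gives the bound on $\beta_\ell$.
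\end{proof}

The failure in degree one comes from a checkerboard mode, as on planar crossed meshes \cite{Qin}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=1$]
Identify one tetrahedron of $\M_0$ with $S_1$. This changes norms by fixed factors, and $\T_\ell$ becomes $\delta\K$ with $\delta=2^{-\ell-2}$. Fix a nonzero smooth function $\varphi$ with compact support in the interior of $S_1$, and let $\delta$ be small. On the octahedron of the square with center $f=\delta(i+\frac12,j+\frac12,m)$ put
\[
 q=(-1)^{i+j}\,\delta^{-1}\bigl(\varphi(f+\tfrac\delta2e_3)-\varphi(f-\tfrac\delta2e_3)\bigr),
\]
and put $q=0$ on the other octahedra. Then $\norm q$ is bounded below as $\delta\to0$.

For an octahedron $O$ with center $f$ and a mesh vertex $x\in O$, symmetry gives $\int_O\nabla\lambda_x=\kappa\delta(x-f)$. Here $\kappa>0$ depends only on whether $x$ is a cube center or a corner. Consider the piecewise linear field with values $(-1)^{i+j}\varphi\,e_3$ at the cube centers $\delta(i+\frac12,j+\frac12,m+\frac12)$ and zero at the other vertices. A fixed multiple of its divergence has the same octahedral means as $q$. Lemma~\ref{lem:oct} therefore shows that $q\in Q_\ell$.

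For $v\in V_\ell$ write $(q,\diver v)=\sum_xv(x)\cdot r_x$, where $r_x=\int q\nabla\lambda_x$. At a cube center two octahedra contribute, with equal signs and opposite vectors $x-f$. At a corner four contribute, and their signed vectors also sum to zero. At a square center $r_x=0$. Taylor expansion thus gives $r_x=O(\delta^3)$ and, because the signs alternate, $r_x+r_{x'}=O(\delta^4)$ for $x'=x+\delta e_1$. Hence
\[
 2(q,\diver v)=\sum_x\bigl(v(x)-v(x')\bigr)\cdot r_x+\sum_xv(x')\cdot(r_x+r_{x'})\leq C\delta\,(|v|_1+\norm v).
\]
The Poincar\'e inequality gives $\beta_\ell\leq C\delta$.
\end{proof}

\section{Kernel Decomposition and Robust Multigrid}

Let $k\geq2$ and $h_\ell=2^{-\ell}$. For $\gamma\geq0$ consider the form of nearly incompressible elasticity,
\begin{equation}
 a_\gamma(u,v)=(\varepsilon u,\varepsilon v)+\gamma(\diver u,\diver v),
\end{equation}
where $\varepsilon$ is the symmetric gradient. For a vertex $a$ of $\M_\ell$, let $V_{\ell,a}$ consist of the fields in $V_\ell$ supported in the star of $a$ in $\M_\ell$. Its dimension is uniformly bounded. Color the vertices of each $\M_\ell$ with a bounded number of colors so that adjacent vertices differ. On $V_L$, let $E_0$ and $E_{\ell,a}$ be the $a_\gamma$-orthogonal projections onto $V_0$ and $V_{\ell,a}$, $1\leq\ell\leq L$.

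\begin{theorem}[Robust multigrid]\label{thm:mg}
There is a constant $C$, independent of $L$ and $\gamma$, such that the spectrum of $E_0+\sum_{\ell,a}E_{\ell,a}$ lies in $[C^{-1},C]$ and
\begin{equation}\label{eq:vcycle}
 \Bigl\lVert\prod_{\ell=1}^L\prod_a(I-E_{\ell,a})\,(I-E_0)\Bigr\rVert_{a_\gamma}\leq1-C^{-1},
\end{equation}
where the vertices of each level are visited color by color.
\end{theorem}

The product is the error operator of a V-cycle with one patch sweep per level and with the inclusions $V_{\ell-1}\subset V_\ell$ as prolongations. As in \cite{Schoberl,LWXZ}, the essential point is a local decomposition of the kernel.

\begin{lemma}[Local kernel decomposition]\label{lem:kernel}
Let $\ell\geq1$, and let $y\in V_\ell$ be divergence-free with zero flux through every face of $\M_{\ell-1}$. Then $y=\sum_ay_a$ with $y_a\in V_{\ell,a}$, $\diver y_a=0$, and $\sum_a\norm{y_a}^2\leq C\norm y^2$.
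\end{lemma}

\begin{proof}
For an interior edge $e$ of $\M_\ell$, let $\rho_e=\sum_{F\supset e}\pm b_F$, with the faces oriented cyclically around $e$. This field is divergence-free and supported in the star of $e$.

An interior face of $\M_{\ell-1}$ consists of four faces of $\M_\ell$ with total flux zero. Subtracting multiples of $\rho_e$ for its three midlines removes all four fluxes and changes no flux within another face of $\M_{\ell-1}$. Now consider a tetrahedron of $\M_{\ell-1}$. Each corner child has only one interior face, whose flux must vanish. The four inner children form a cycle around the diagonal, so the remaining fluxes are those of a multiple of $\rho_e$ for this diagonal. All coefficients are locally bounded in terms of $y$. We may therefore assume that $y$ has zero flux through every face of $\M_\ell$.

Assign each cluster $Y$ to a vertex of $\tau_Y$. Assign each Lagrange node off the skin to a vertex of the smallest macro simplex containing it. Let $v_a$ be the sum of two fields: $G$ applied to the restrictions $y|_Y$ assigned to $a$, with zero data on the other clusters, and the nodal components of $y$ assigned to $a$. By Lemma~\ref{lem:glue}, we have $y=\sum_av_a$ and $v_a\in V_{\ell,a}$, and $\diver v_a=0$ on the skin. Put
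\[
 y_a=Hv_a-K\diver Hv_a .
\]
Only macro faces and tetrahedra containing $a$ contribute, so $y_a\in V_{\ell,a}$. Lemma~\ref{lem:route} gives $\diver y_a=0$. Since $Hy=y$ and $\diver y=0$, the $y_a$ sum to $y$. The bound follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mg}]
We use the following result of Xu \cite[Theorems~4.1 and~4.4]{Xu}. Let a Hilbert space be the sum of finitely many subspaces with orthogonal projections $E_i$. Suppose that each $v$ splits with $\sum\norm{v_i}^2\leq K_0\norm v^2$, and that the matrix of cosines between the subspaces has spectral radius at most $K_1$. Then
\[
 K_0^{-1}\leq\sum_iE_i\leq K_1,\qquad\Bigl\lVert\prod_i(I-E_i)\Bigr\rVert^2\leq1-K_0^{-1}(1+K_1)^{-2}.
\]
We apply it to $V_0$ and the sums of the $V_{\ell,a}$ over each color class. These sums are orthogonal.

\emph{Stable splitting.} Let $P_\ell$ be the $L^2$ projection onto $V_\ell$ and write $v^{(m)}=(P_m-P_{m-1})v$. The space $V_m$ contains the linear elements on $\M_m$, so the multilevel approximation estimate for those elements \cite{BY,Oswald} gives
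\begin{equation}\label{eq:multilevel}
 \sum_{m\geq1}h_m^{-2}\norm{v^{(m)}}^2\leq C|v|_1^2 .
\end{equation}
Given $v\in V_L$, put $w=R_L\diver v$ and $z=v-w$. Split $w$ into $P_0w$ and the $w^{(m)}$, and split each $w^{(m)}$ among the stars by its nodal values. By \eqref{eq:multilevel}, \eqref{eq:main}, and Korn's inequality, the total energy of these pieces is at most
\[
 C(1+\gamma)|w|_1^2\leq C(1+\gamma)\norm{\diver v}^2\leq Ca_\gamma(v,v).
\]

It remains to split the divergence-free field $z$. With $b_F$ and $R$ taken on level $\ell$, define
\[
 z_\ell^\perp=z-P_\ell z,\qquad\tilde z_\ell=P_\ell z+\sum_F\Phi_F(z_\ell^\perp)\,b_F,\qquad z_\ell=\tilde z_\ell-R\diver\tilde z_\ell .
\]
The field $z_\ell\in V_\ell$ is divergence-free and has the fluxes of $z$ through the faces of $\M_\ell$. Also $z_L=z$. Let $\Sigma_\ell$ be the union of the faces of $\T_\ell$. We have $\norm{\diver P_\ell z}^2=-(\diver P_\ell z,\diver z_\ell^\perp)$, so elementwise integration by parts and inverse estimates give
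\[
 h_\ell\norm{\diver P_\ell z}\leq C\bigl(\norm{z_\ell^\perp}+h_\ell^{1/2}\norm{z_\ell^\perp}_{L^2(\Sigma_\ell)}\bigr).
\]
By Lemma~\ref{lem:face} and Proposition~\ref{prop:local}, the same right side bounds $\norm{z-z_\ell}$. Now $z_\ell^\perp=\sum_{m>\ell}z^{(m)}$ and $\norm{z^{(m)}}_{L^2(\Sigma_\ell)}\leq Ch_m^{-1/2}\norm{z^{(m)}}$. Hence
\[
 h_\ell^{-1}\norm{z-z_\ell}\leq C\sum_{m>\ell}2^{(\ell-m)/2}\,h_m^{-1}\norm{z^{(m)}},
\]
and \eqref{eq:multilevel} yields $\sum_\ell h_\ell^{-2}\norm{z-z_\ell}^2\leq C|z|_1^2$.

Write $z=z_0+\sum_{\ell\geq1}(z_\ell-z_{\ell-1})$ and apply Lemma~\ref{lem:kernel} to each difference. All pieces are divergence-free, so by the inverse inequality their total energy is at most $C|z|_1^2\leq C|v|_1^2$. Thus $K_0\leq C$.

\emph{Cosines.} Let $\ell\leq m$, $u\in V_\ell$, and $v=\sum_av_a$, where $v_a\in V_{m,a}$ and $a$ runs over one color class. Let $D$ be either $\varepsilon$ or $\diver$. Then $Dv_a$ has mean zero on the star $\omega_a$, and the piecewise polynomial $Du$ satisfies
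\[
 \sum_a\inf_c\norm{Du-c}^2_{L^2(\omega_a)}\leq C2^{\ell-m}\norm{Du}^2 .
\]
For stars inside one element of $\T_\ell$, this follows from the Poincar\'e and inverse inequalities. The other stars cover at most a fraction $C2^{\ell-m}$ of each element, and there we take $c=0$. Consequently $|(Du,Dv)|\leq C2^{(\ell-m)/2}\norm{Du}\norm{Dv}$ for both choices of $D$. The cosine in $a_\gamma$ is therefore at most $C2^{(\ell-m)/2}$ for every $\gamma$, and $K_1\leq C$.
\end{proof}

\section{Local Refinement}

We finally allow the level to vary over the domain. Let
\[
 \overline\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_{L+1}=\emptyset,
\]
where $\Omega_{\ell+1}$ is a union of tetrahedra of $\M_\ell$. A tetrahedron of $\M_\ell$ contained in $\Omega_\ell$ but not in $\Omega_{\ell+1}$ is a \emph{block} of level $\ell$, and $\Lambda_\ell$ is the union of these blocks. Let $\Gamma_\ell$ be the boundary of $\Omega_{\ell+1}$ relative to $\overline\Omega$, and let $N_\ell$ be the union of the tetrahedra of $\M_\ell$ that meet $\Gamma_\ell$. We assume that
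\begin{equation}\label{eq:buffer}
 \text{the sets $N_\ell$ are pairwise disjoint.}
\end{equation}
This buffer condition permits arbitrarily deep refinement toward vertices, edges, and faces. It implies that $N_\ell$ consists of blocks of level $\ell$ and of \emph{parents}, that is, tetrahedra of $\M_\ell$ whose eight children are blocks.

Let $V_*$ be the space of continuous fields that vanish on $\partial\Omega$ and are piecewise $P_k$ on $\T_\ell$ within each $\Lambda_\ell$. Enlarging the sets $\Omega_\ell$ enlarges $V_*$, so these spaces are again nested.

\begin{theorem}[Stability under local refinement]\label{thm:local}
Let $k\geq2$ and assume \eqref{eq:buffer}. Every $q\in\diver V_*$ is the divergence of a field $v\in V_*$ with $|v|_1\leq C\norm q$, where $C$ depends only on $k$ and $\M_0$.
\end{theorem}

We first compare the clusters on the two sides of an interface.

\begin{lemma}[Halved clusters]\label{lem:halved}
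A cluster of $\T(\M,8)$ is either contained in a cluster of $\T(\M,4)$, or it is a ring or single cluster whose part in each macro tetrahedron lies in one inner octahedron of $\T(\M,4)$.
\end{lemma}

\begin{proof}
In the coordinates of $S_4$ the fine pyramids are $\frac12P_{ij}$, with $|i|+j\leq7$. We check the vertices \eqref{eq:pyramid}. If $i$ is even, then $\frac12P_{ij}\subset P_{i/2,\lfloor j/2\rfloor}$. If $i$ is odd, the apex $\frac12(i,j,j+1)$ is the center of a lattice square $s$, and $\frac12P_{ij}\subset O(s)$. This center is interior to $S_4$ exactly when $|i|+j<7$.

For a marginal pyramid with odd $i>0$, the set $O(s)\cap S_4$ is the marginal pyramid on the wall $x_1+x_3=4$ whose label has entries $(i-1)/2$ and $j/2$. So for either parity, a fine marginal pyramid with label $\alpha$ lies in the coarse cluster with label $\lfloor\alpha/2\rfloor$.

All pyramids of a fine ring or single cluster have the same $|i|$ and $j$. For even $i$, they lie in one coarse diamond, or in the coarse diamonds with $j=0$ at a common point of an axis. The latter belong to one ring or one corner cluster. For odd $i$, those in one macro tetrahedron have the same apex, and therefore lie in the same inner octahedron.
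\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We reduce $q$ to a pressure to which Proposition~\ref{prop:local} applies on each $\Lambda_\ell$ separately. Let $I_\ell$ denote Lagrange interpolation on $\T_\ell$. By Lemma~\ref{lem:contacts}(a), a cluster $Y$ meets a macro subcomplex only if that subcomplex contains $\tau_Y$.

\emph{Step 1: means.} Let $w$ be the Bogovski\u\i\ field of $q$. Define a continuous field $Jw$, linear on each block, by its vertex values. These are zero on $\partial\Omega$, and the mean of $w$ over an adjacent block at each interior vertex that is not hanging. At a hanging vertex, which is the midpoint of an edge of $\M_\ell$ in $\Gamma_\ell$, take the average of the two endpoint values. The endpoints are not hanging, by \eqref{eq:buffer}. The Poincar\'e inequality on bounded patches gives \eqref{eq:SZ} with the local mesh size, as in \cite{Clement}.

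Add multiples of the fields $b_F$ to match the flux of $w$, first through the faces of $\M_\ell$ in $\Gamma_\ell$, and then through the faces common to two blocks of equal level. The result lies in $V_*$ and has seminorm at most $C\norm q$. After subtracting its divergence, we may assume that $q$ has mean zero on each parent and on each block outside the parents.

\emph{Step 2: interfaces.} Let $Y$ be a cluster of $\T(\M_\ell,4)$ with $\tau_Y\subset\Gamma_\ell$. Let $U(Y)$ consist of the continuous piecewise $P_k$ fields on $\T_{\ell+1}|_Y$ that vanish on $\partial\Omega$ and equal their interpolant $I_\ell$ on $Y\cap\Lambda_\ell$. It contains the restrictions of $V_*$, and finitely many such spaces occur up to scaling and translation. Let $u_Y\in U(Y)$ be the solution of $\diver u_Y=q|_Y$ with least norm.

Apply $HG$ on level $\ell$ to the data $I_\ell u_Y$, with zero data on all other clusters. The resulting field $v_\ell$ is supported in $N_\ell$, so it belongs to $V_*$. It has zero flux through the faces of $\M_\ell$, so subtracting $\sum_\ell\diver v_\ell$ preserves the means from Step 1. In each parent, use the fields $b_F$ of the faces between its children to remove the means on the children. Let $t$ be the sum of these last corrections, which vanish on the boundaries of the parents.

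All corrections together have seminorm at most $C\norm q$. The residual $r=q-\sum_\ell\diver v_\ell-\diver t$ has mean zero on every block, and $r=\diver g$ for some $g\in V_*$. For each cluster $Y$ considered above,
\begin{equation}\label{eq:interface}
 r=\diver g_Y\ \text{ on }Y,\qquad g_Y:=u_Y-I_\ell u_Y-t=0\ \text{ on }Y\cap(\Lambda_\ell\cup\partial\Omega).
\end{equation}

\emph{Step 3: the fine side.} We claim that for $\ell\geq1$ there is a continuous piecewise $P_k$ field on $\T_\ell|_{\Omega_\ell}$ that vanishes on $\partial\Omega_\ell$ and has divergence $r$ on $N_{\ell-1}\cap\Omega_\ell$. No bound is needed. Apply Proposition~\ref{prop:local} to the tetrahedra of $\M_{\ell-1}$ in $\Omega_\ell$, with $n=8$, and to the function $\diver I_\ell g$. On the parents in $N_{\ell-1}$, this function equals $r$ and has mean zero. So the claim follows once we verify compatibility on every cluster $Y'$.

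If $Y'$ does not meet $\Gamma_{\ell-1}$, the field $I_\ell g$ is a preimage in $V(Y')$. Otherwise $Y'\subset N_{\ell-1}$, and we use Lemma~\ref{lem:halved}. If $Y'$ lies in a coarse cluster $Y$, then $\tau_Y\subset\Gamma_{\ell-1}$ and $g_Y$ from \eqref{eq:interface} is a preimage.

In the remaining case, the part of $Y'$ in each parent lies in a coarse inner octahedron $O$. By Lemma~\ref{lem:oct}, we have $\diver I_{\ell-1}g=\diver w_O+c_O$ on $O$, with $w_O|_{\partial O}=0$ and $c_O$ constant. Let $p$ be the apex of this part of $Y'$. Let $o$ be the hub if $Y'$ is a ring, and any base vertex otherwise. On this part take
\[
 g-I_{\ell-1}g+w_O+c_O\lambda_p\,(p-o).
\]
Its divergence is $r$, since $\nabla\lambda_p\cdot(p-o)=1$ on each pyramid. The last two terms vanish on the bases, which are the only places where $Y'$ meets macro faces. The difference $g-I_{\ell-1}g$ vanishes on $\Gamma_{\ell-1}\cup\partial\Omega$. Thus these fields form an element of $V(Y')$, and the claim is proved.

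\emph{Step 4: the uniform regions.} Consider the blocks of level $\ell$, with $n=4$. The restriction of $r=\diver g$ to $\Lambda_\ell$ is octahedral. On a cluster that meets $\Gamma_\ell$ it vanishes, by \eqref{eq:interface}. A cluster that meets $\Gamma_{\ell-1}$ lies in $N_{\ell-1}$, and Step 3 provides a preimage. On every other cluster $g$ is a preimage. Hence $r|_{\Lambda_\ell}$ is compatible.

Since $r$ has mean zero on each block, Proposition~\ref{prop:local} gives a field that vanishes on $\partial\Lambda_\ell$, has divergence $r$ in $\Lambda_\ell$, and has seminorm at most $C\norm r_{L^2(\Lambda_\ell)}$. These fields extend by zero to members of $V_*$ whose supports have disjoint interiors. Their sum, together with the corrections of Steps 1 and 2, is the required $v$.
\end{proof}

\begin{remark}[Scope]
The constants above depend on $k$ and on $\M_0$; uniformity in the degree is not claimed. The sixteen-fold split is used throughout, and the results make no assertion about the unsplit meshes $\M_\ell$.
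\end{remark}

\end{document}
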